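\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\Set}{\mathsf{Set}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\title{On Set Functors Determined by Values on Objects}
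\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A set functor $F$ is \emph{determined by values on objects}, or
  \emph{DVO}, if it is naturally isomorphic to every set functor $G$
  with $|GX|=|FX|$ for all sets $X$. Barkhudaryan, Koubek and
  Trnkov\'a proved that DVO functors are finitary. We complete their
  classification: we give necessary and sufficient arithmetical
  conditions on the numbers $|Fn|$, and we construct all functors
  meeting them. A DVO functor without constants is assembled along a
  forest from nonempty subsets, subsets of odd size, and pairs of
  nested subsets. As a consequence, we obtain all locally finite
  minions that can be reconstructed from their growth sequences.
\end{abstract}

\section{Introduction}

Set functors serve as types of algebras and coalgebras, and the
finitary ones, under the name of minions, are a basic tool in
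constraint satisfaction. They are often specified by their object part
alone. A functor for which the object part really does determine the
action on maps, up to natural isomorphism, is called a \emph{DVO
  functor} (Definition~\ref{D:dvo}). The problem of describing all DVO
functors arises from the work of Barkhudaryan, El Bashir and
Trnkov\'a~\cite{bet03}. It was studied further by
Barkhudaryan~\cite{b03}, by Cancila, Honsell and Lenisa~\cite{chl06},
who considered polynomial and power-set functors, and by
Barto~\cite{barto07}. The main general result is that of Barkhudaryan,
Koubek and Trnkov\'a~\cite{bkt06}: every DVO functor is finitary. Which
finitary functors are DVO has, to our knowledge, remained open. The
question recurs in Juhrich's study of minions~\cite{j25}, which asks
what can be recovered from a growth sequence. In the present paper we
determine all DVO functors.

The answer is stated in terms of the \emph{profile} of $F$, i.e., the
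numbers $p_k$ of its essentially $k$-ary operations. They satisfy
\[
  |Fn|=\sum_{k}\binom nk p_k\qquad(n\geq1).
\]
If $F$ has a constant, the answer is elementary: the arities that occur
must be at least three apart, and each arity $k\geq2$ carries at most
one operation (Theorem~\ref{T:const} has the precise conditions).

Our main result concerns functors without constants
(Theorem~\ref{T:main}). Here symmetric operations come in chains of two
kinds, modeled on nonempty subsets and on subsets of odd size, and a
symmetric $j$-ary operation can carry $k$-ary operations in packets of
$\binom kj$. We call a way of distributing the profile among such
chains and packets a \emph{plan}. We prove that $F$ is DVO precisely
when some odd arity is missing, the profile has exactly one plan, and
that plan passes four explicit tests. For example, the functor of
nonempty subsets with at most $n$ elements is DVO iff $n\neq3$, and a
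functor with $|Fn|=n+\binom n2+\binom k2\binom nk$, where $k\geq3$, is
DVO iff $k$ is even.

The corresponding existence problem, which sequences $|Fn|$ occur at
all, was solved by Dougherty~\cite{d92}. He attached combinatorial
objects to the elements of a functor and studied the sizes of their
orbits, with one case requiring a result on permutation
groups. Section~\ref{S:cores} follows that strategy, and we do not
claim its numerical consequence as new. We give full proofs because the
uniqueness problem needs structural information about individual
elements. This we derive from a theorem of Willard~\cite{w96} on
identification of variables.

\section{Preliminaries}

Throughout the paper $F$ and $G$ denote endofunctors of $\Set$. Their
arguments are nonempty sets unless $\emptyset$ is mentioned
explicitly. We put $[k]=\{1,\dots,k\}$, and for $f\colon X\to Y$ and
$a\in FX$ we write $f\cdot a$ for $Ff(a)$.

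\begin{definition}\label{D:dvo}
  We say that $G$ has the \emph{same cardinalities} as $F$ if
  $|GX|=|FX|$ for all sets $X$, including $\emptyset$. The functor $F$
  is \emph{DVO} if every such $G$ is naturally isomorphic to $F$.
\end{definition}

\begin{theorem}[\cite{bkt06}]\label{T:bkt}
  Every DVO set functor is finitary.
\end{theorem}

This theorem is not used in the proofs below. Its role is to turn our
classification of finitary DVO functors into one of all DVO functors.

\begin{definition}
  A subset $S\subseteq X$ \emph{supports} $a\in FX$ if
  $f\cdot a=h\cdot a$ whenever $f,h\colon X\to Y$ agree on $S$. An
  element supported by $\emptyset$ is a \emph{constant}. We call $F$
  \emph{constant} if all its elements over nonempty sets are
  constants, and \emph{locally finite} if every $F[k]$, $k\geq 1$, is
  finite.
\end{definition}

\begin{rem}\label{R:supp}
  The following facts are standard, see~\cite{t69,k71}.
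  \begin{enumerate}[(1)]
  \item The supports of $a$ are closed under binary intersections. A
    nonempty set $S$ supports $a$ iff $a$ lies in the image of the
    injection $FS\to FX$. We identify $FS$ with that image.
  \item The constants of $FX$ correspond bijectively to those of
    $F[1]$. A set functor amounts to its restriction to nonempty sets
    together with a map from $F\emptyset$ to the set of constants.
  \item $F$ is finitary iff every element $a$ has a finite
    support. Then $a$ has a least support $\supp a$, whose size is the
    \emph{arity} of $a$, and
    \begin{equation}\label{eq:supp}
      \supp(f\cdot a)\subseteq f[\supp a],
      \quad\text{with equality if $f$ is injective on $\supp a$.}
    \end{equation}
  \end{enumerate}
\end{rem}

\begin{notation}
  Let $F$ be finitary.
  \begin{enumerate}[(1)]
  \item For $k\geq1$, a \emph{$k$-ary operation} is an element
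    $a\in F[k]$ with $\supp a=[k]$. We write $a(x_1,\dots,x_k)$ for
    its image under $i\mapsto x_i$. Every element of arity $k$ is
    regarded as an operation by enumerating its support. The set of
    $k$-ary operations is denoted by $E_k$, and the set of constants
    by $E_0$. The \emph{profile} of $F$ is the sequence $p_k=|E_k|$,
    $k\geq0$. Sorting elements by their supports we get
    \begin{equation}\label{eq:count}
      |FX|=\sum_{k\geq0}\binom{|X|}{k}\,p_k .
    \end{equation}
  \item The symmetric group $S_k$ acts on $E_k$. The stabilizer of $a$
    is its \emph{symmetry group}, and $a$ is \emph{symmetric} if this
    is all of $S_k$.
  \item The elements $f\cdot a$, for non-injective maps
    $f\colon[k]\to X$, are the \emph{proper minors} of $a\in E_k$.
    This family, indexed by $f$, is the \emph{boundary} of $a$. The
    \emph{first minor} $a_{ij}$ is the image of $a$ under the quotient
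    map merging $i$ and $j$. We denote the merged point by $ij$.
  \item For a map $f$ with finite domain, $\odd(f)$ is the set of
    points having an odd number of preimages. Note that $\odd(hf)$
    equals $\odd(h|_{\odd(f)})$.
  \end{enumerate}
\end{notation}

\begin{construction}\label{C:adjoin}
  Let $G$ be finitary, $k\geq2$ and $\Gamma\leq S_k$. Suppose that an
  element $\beta_f\in GX$ is given for every non-injective
  $f\colon[k]\to X$, with
  \[
    \beta_{hf}=h\cdot\beta_f\quad\text{for all $h\colon X\to Y$,}
    \qquad\text{and}\qquad
    \beta_{f\gamma}=\beta_f\quad\text{for all $\gamma\in\Gamma$.}
  \]
  We add to $GX$ the classes $f\Gamma$ of injective maps
  $f\colon[k]\to X$. A map $h$ sends $f\Gamma$ to $hf\Gamma$ if $hf$ is
  injective, and to $\beta_{hf}$ otherwise. This defines a functor with
  one new orbit of $[S_k:\Gamma]$ operations of arity $k$. We say that
  we have \emph{adjoined an orbit} with symmetry group $\Gamma$ and
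  boundary $\beta$.
\end{construction}

The elements of arity at most $1$ of a finitary functor form the
subfunctor $E_1\times X+E_0$, and the whole functor is obtained from it
by adjoining orbits in order of increasing arity. Choosing one
operation from each orbit yields a reduced presentation in the sense of
Ad\'amek and Milius~\cite{am17}, who use such presentations to
recognize the functors $W\times X+Y$. We identify functors by the same
data: the orbits, their symmetry groups and their boundaries.

The first two parts of the next lemma rest on counting arguments of
Koubek~\cite{k71}.

\begin{lemma}\label{L:reduce}
  Let $F$ be finitary with profile $p$.
  \begin{enumerate}[(1)]
  \item If $F$ is constant, so is every functor with the same
    cardinalities.
  \item If $F$ is locally finite, then $G$ has the same cardinalities
    as $F$ iff $G$ is finitary, $|G\emptyset|=|F\emptyset|$, and the
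    profile of $G$ is $p_k+(-1)^kd$ for some integer $d$.
  \item If $F$ is DVO, then it is constant or locally finite.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1)~If $a\in GX$ is not a constant, then its images under injections
  with pairwise disjoint ranges are pairwise distinct, by
  Remark~\ref{R:supp}(1). Hence the cardinalities $|GY|$ are unbounded.

  (2)~Suppose that $G$ is not finitary. Then there are an infinite
  cardinal $\kappa$ and an element $a\in G\kappa$ with no support of
  size less than $\kappa$. By Sierpi\'nski's theorem on almost disjoint
  families, there are $\kappa^+$ injections $\kappa\to\kappa$ whose
  ranges pairwise meet in fewer than $\kappa$ points. They send $a$ to
  distinct elements, again by Remark~\ref{R:supp}(1). Thus
  $|G\kappa|>\kappa\geq|F\kappa|$. For finitary $G$ the claim follows
  from~\eqref{eq:count}, since the solutions of
  $\sum_k\binom nk x_k=0$ $(n\geq1)$ are the sequences $x_k=(-1)^kd$.

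  (3)~Suppose that $F$ is not constant and that $n\geq1$ is least with
  $F[n]$ infinite. If $n>1$, let $G_0$ be the subfunctor of elements of
  arity less than $n$. If $n=1$, let $G_0$ be constant with value
  $F[1]$. In both cases let $G_0\emptyset=F\emptyset$, and fix
  $e\in G_0[1]$. For every $k\geq\max(n,2)$ adjoin $|F[k]|$ orbits of
  arity $k$ with trivial symmetry group and boundary
  $\beta_f=e(f(1))$. The resulting functor $G$ has the same
  cardinalities as $F$; on infinite sets $X$ both have size
  $\max(|X|,\sup_k|F[k]|)$. The cardinalities do not change if we
  adjoin one more orbit of arity $n+2$, with a boundary of the same
  form and symmetry group generated by $(2\,3)$. The new functor is not
  isomorphic to $G$, so $F$ is not DVO.
\end{proof}

\section{Functors with Constants}

\begin{construction}\label{C:wedge}
  Let a sequence $p$ with $p_0>0$ and a set $Z$ be given. Start with
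  the functor $p_1\times X+p_0$ and fix one of its constants $c$. For
  every $k\geq2$ adjoin $p_k$ symmetric $k$-ary operations all of whose
  proper minors are $c$. Finally, let $Z$ be the value at $\emptyset$
  and map it to $c$. The resulting functor $W_{p,Z}$ has profile
  $p$. Each adjoined operation contributes the $k$-element subsets of
  $X$, and a subset is sent to $c$ by every map that is not injective
  on it.
\end{construction}

\begin{theorem}\label{T:const}
  A finitary set functor $F$ with $p_0>0$ is DVO iff the following
  conditions hold:
  \begin{enumerate}[\rm(C1)]
  \item $F$ is constant or locally finite, and $p_k\leq1$ for all
    $k\geq2$;
  \item if $1\leq k<l$ and $p_k,p_l>0$, then $l\geq k+3$;
  \item $p_0=1$ or $|F\emptyset|+\sum_{k\geq2}p_k\leq1$.
  \end{enumerate}
  In that case $F\cong W_{p,F\emptyset}$.
\end{theorem}

\begin{proof}
  (a)~Necessity. Let $F$ be DVO, so that
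  $F\cong W=W_{p,F\emptyset}$. The first half of (C1) is
  Lemma~\ref{L:reduce}(3). If any other condition fails, we modify $W$
  without changing its cardinalities.

  If $p_k\geq2$ for some $k\geq2$, replace two symmetric $k$-ary
  operations by one orbit with symmetry group $A_k$. This produces a
  non-symmetric operation, and $W$ has none.

  If $p_k,p_l>0$ with $k\geq1$ and $l\in\{k+1,k+2\}$, choose a $k$-ary
  operation $s$. For non-injective $f\colon[l]\to X$ put $S_f=\im f$ if
  $l=k+1$, and $S_f=\odd(f)$ if $l=k+2$. Give one $l$-ary operation the
  following new boundary: $\beta_f$ is $s$ applied to the points of
  $S_f$ if $|S_f|=k$, and is $c$ otherwise. (For $k=1$ the second case
  does not occur.) This produces a non-constant proper minor, and $W$
  has none.

  If (C3) fails, there is a second constant, and $c$ is the target of
  at least two items among the elements of $W\emptyset$ and the
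  adjoined operations. Redirecting just one of them to the second
  constant gives a functor not isomorphic to $W$.

  (b)~Sufficiency. Let $G$ have the same cardinalities as $F$. By (C2),
  $p_k$ vanishes for some even and some odd $k$. Hence
  Lemma~\ref{L:reduce} shows that $G$ is finitary with profile
  $p$. Every operation $a$ of $G$ of arity $k\geq2$ is symmetric by
  (C1). Therefore the support of $a_{12}$ is one of
  \[
    \emptyset,\qquad\{12\},\qquad\{3,\dots,k\},\qquad\{12,3,\dots,k\}.
  \]
  By (C2), a nonempty support can only be $\{12\}$, and only if
  $k\geq4$. But then $a(x,x,y,y,\dots)=a(y,y,x,x,\dots)$ gives
  $e(x)=e(y)$ for a unary operation $e$, which is impossible. So all
  proper minors of $a$ are equal to one constant. By (C3), we conclude
  that $G\cong W_{p,F\emptyset}$.
\end{proof}

\section{Forests and Plans}

\begin{assumption}\label{A:noconst}
  In this section and the next, all functors are finitary, locally
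  finite, not empty, and without constants. Thus $p_0=0<p_1$, and the
  value at $\emptyset$ is empty.
\end{assumption}

\begin{definition}
  An operation $a$ is a \emph{union operation} if $f\cdot a$ depends
  only on $\im f$, and a \emph{parity operation} if $f\cdot a$ depends
  only on $\odd(f)$. Here $f$ ranges over the maps from $\supp a$ into
  any fixed set.
\end{definition}

\begin{rem}\label{R:up}
  \begin{enumerate}[(1)]
  \item Union and parity operations are symmetric. Every unary
    operation is of both kinds, and every symmetric binary operation is
    a union operation.
  \item If $a$ is a union operation, then $\supp(f\cdot a)=\im f$.
    Indeed, $f\cdot a$ is supported by $\im f$, is invariant under all
    permutations of that set, and is not a constant. Likewise,
    $\supp(f\cdot a)=\odd(f)$ for a parity operation, whose arity is
    therefore odd. In particular, no operation of arity at least $2$ is
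    of both kinds.
  \item The proper minors of a union operation are union operations,
    and all smaller positive arities occur among them. The same holds
    for parity operations and the smaller odd arities.
  \item A union operation $b$ of arity $k-1$ defines a $k$-ary
    boundary, the \emph{union boundary over $b$}: put
    $\beta_f=h\cdot b$ for any $h$ with $\im h=\im f$. Using $\odd$ in
    place of $\im$, a parity operation $b$ of arity $k-2$ defines the
    \emph{parity boundary over $b$}. A symmetric operation with such a
    boundary is a union or a parity operation, respectively.
  \end{enumerate}
\end{rem}

\begin{definition}
  A \emph{forest} is a nonempty set of vertices, each with a level
  $k\geq1$, such that every level is finite and every vertex is of one
  of four \emph{kinds}:
  \begin{enumerate}[(1)]
  \item a \emph{root} has level $1$ and no parent;
  \item a \emph{union vertex} has level $k\geq2$, and its parent is a
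    root or union vertex of level $k-1$;
  \item a \emph{parity vertex} has odd level $k\geq3$, and its parent
    is a root or parity vertex of level $k-2$;
  \item a \emph{pendant} of type $(k,j)$, where $j<k$, has level $k$,
    and its parent is a vertex of level $j$ that is not a pendant.
  \end{enumerate}
\end{definition}

\begin{construction}
  Every forest $T$ defines a functor $F_T$. The set $F_TX$ consists of
  \begin{enumerate}[(1)]
  \item all pairs $(t,A)$, where $t$ is not a pendant and the size of
    $A\subseteq X$ is the level of $t$, and
  \item all triples $(t,A,B)$, where $t$ is a pendant of type $(k,j)$
    and $A\subset B\subseteq X$ have sizes $j$ and $k$.
  \end{enumerate}
  A map $f$ sends $(t,A)$ to $(t',A')$. Here $A'=\odd(f|_A)$ if $t$ is
  a parity vertex and $A'=f[A]$ otherwise, and $t'$ is the vertex of
  level $|A'|$ on the path from $t$ to its root. It sends $(t,A,B)$ to
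  $(t,f[A],f[B])$ if $f$ is injective on $B$. Otherwise it sends
  $(t,A,B)$ to $f\cdot(t',A)$, where $t'$ is the parent of $t$.
\end{construction}

\begin{rem}\label{R:forest}
  The vertices of $T$ correspond to the orbits of operations of
  $F_T$. A pendant of type $(k,j)$ yields $\binom kj$ operations with
  symmetry groups conjugate to $S_j\times S_{k-j}$. Every other vertex
  yields one union or parity operation. The parent of a vertex is the
  orbit of its proper minors of largest arity. Hence
  $F_T\cong F_{T'}$ implies $T\cong T'$. Note also that all proper
  minors in $F_T$ are symmetric.
\end{rem}

\begin{definition}\label{D:plan}
  Given integers $u,v\geq1$ with $v$ odd, define for $k\geq1$
  \[
    b_k=\begin{cases}1&k\leq u\\0&\text{else}\end{cases}
    \;+\;
    \begin{cases}1&\text{$k$ odd and $3\leq k\leq v$}\\0&\text{else}\end{cases}
    \qquad\text{and}\qquad
    C=\{k\mid b_k>0\}.
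  \]
  A \emph{plan} for a profile $p$ consists of such a pair $(u,v)$ and
  of integers $c_{kj}\geq0$, for $k\notin C$ and $j\in C$ with $j<k$,
  satisfying
  \[
    p_k\geq b_k\quad(k\in C)
    \qquad\text{and}\qquad
    p_k=\sum_{j}c_{kj}\binom kj\quad(k\notin C).
  \]
  For all other pairs of indices we put $c_{kj}=0$.
\end{definition}

\begin{construction}\label{C:plan}
  The \emph{forest of a plan} is built as follows. Its \emph{trunk}
  consists of one root carrying a chain of union vertices of levels
  $2,\dots,u$ and a chain of parity vertices of levels
  $3,5,\dots,v$. So the trunk has $b_j$ vertices of level $j$. For
  $j\in C$ let $t_j$ be the trunk vertex of level $j$, choosing the
  union vertex if there are two. Add $p_j-b_j$ \emph{spare} vertices
  with the same level, kind and parent as $t_j$ (roots if $j=1$).
  Finally, add $c_{kj}$ pendants of type $(k,j)$ with parent $t_j$.

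  We denote by $d_j$ the number of children of $t_j$. For $j\geq2$ we
  denote by $j^-$ the level of its parent, i.e., $j^-=j-1$ if $j\leq u$
  and $j^-=j-2$ otherwise.
\end{construction}

If $T$ is the forest of a plan for $p$, then $F_T$ has profile
$p$. The plan can be read off from $T$, so distinct plans yield
non-isomorphic functors.

\section{Cores of Operations}\label{S:cores}

In this section we prove that a profile with a missing odd arity has a
plan. To this end we single out, in the support of every operation, a
subset whose size is tightly constrained.

\begin{assumption}\label{A:gap}
  Throughout this section $G$ satisfies Assumption~\ref{A:noconst}, and
  its profile has $p_k=0$ for some odd $k$. We denote the least such
  $k$ by $o$.
\end{assumption}

\begin{notation}
  Let $g$ be the least integer $g\geq3$ such that $E_g$ is empty or
  consists of a single parity operation. Clearly $g\leq o$. For
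  $a\in GX$ define
  \[
    \hat a\colon[g]^X\to G[g],\qquad\hat a(f)=f\cdot a .
  \]
  Identifying $a$ and $b$ whenever $\hat a=\hat b$, we obtain a
  quotient functor $\bar G$ of $G$. The class of $a$ is denoted by
  $\bar a$, and the \emph{core} of $a$ is
  \[
    J(a)=\supp\bar a\subseteq\supp a .
  \]
\end{notation}

\begin{rem}\label{R:core}
  \begin{enumerate}[(1)]
  \item For finite $X$, the core of $a\in GX$ is the set of variables
    on which $\hat a$ depends. An operation $\bar a$ is a parity
    operation iff $\hat a(f)$ depends only on $\odd(f)$.
  \item The map $GX\to\bar GX$ is bijective for $|X|\leq g$, since $X$
    is then a retract of $[g]$. Thus $\bar G$ has no constants, and the
    elements of arity at most $g$ form isomorphic subfunctors of $G$
    and $\bar G$. In particular, cores are nonempty, and $J(a)=\supp a$
    if $a$ has arity at most $g$.
  \item Every $k$-ary operation of $\bar G$ is the class of a $k$-ary
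    operation of $G$. By~\eqref{eq:supp}, $J(f\cdot a)=f[J(a)]$
    whenever $f$ is injective on $J(a)$.
  \end{enumerate}
\end{rem}

\begin{theorem}[{\cite{w96,bk94}; see also~\cite{cl09}}]\label{T:willard}
  Let $A$ be a finite set and let $\varphi\colon A^n\to B$ depend on
  all its variables, where $n>\max(|A|,3)$. Then either some function
  obtained from $\varphi$ by identifying two variables depends on $n-1$
  variables, or $\varphi(f)$ depends only on $\odd(f)$.
\end{theorem}

\begin{lemma}\label{L:gap}
  Every operation of $\bar G$ of arity $n\geq g$ is a parity operation.
\end{lemma}

\begin{proof}
  We use induction on $n$, the case $n=g$ being the choice of $g$. Let
  $a$ be an operation of $\bar G$ of arity $n>g$. Call a pair
  $\{i,j\}$ \emph{full} if $a_{ij}$ has arity $n-1$. In that case
  $a_{ij}$ is a parity operation, by the induction hypothesis. In view
  of Theorem~\ref{T:willard} it suffices to show that no pair is
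  full. Suppose that $\{1,2\}$ is full. Let $k,l\geq3$ be distinct and
  put $R=[n]\setminus\{1,2,k,l\}$. We use~\eqref{eq:supp} repeatedly.

  (a)~Merging $1,2,k$ in $a$ gives an element with support
  $\{l\}\cup R$, because $a_{12}$ is a parity operation. Hence
  $\supp a_{1k}$ contains $\{l\}\cup R$. It cannot contain exactly one
  of the two remaining points $1k$ and $2$, for then merging them would
  be injective on it. Thus either $\{1,k\}$ is full, or
  $\supp a_{1k}=\{l\}\cup R$.

  (b)~Merging $1$ with $2$ and $k$ with $l$ gives an element with
  support $\{12\}\cup R$. So $\{k,l\}$ is not full, since otherwise
  this support would be $\{kl\}\cup R$. Moreover, $\supp a_{kl}$
  contains $R$ and meets $\{1,2\}$ in a nonempty set $U_{kl}$. If it
  contained the point $kl$, then $U_{kl}$ would be a singleton, and
  $kl$ would stay in the support after merging $1$ with $2$. Therefore
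  $\supp a_{kl}=U_{kl}\cup R$.

  (c)~Now merge $1,k,l$, and call the merged point $1$. By~(b) the
  resulting element has support $U_{kl}\cup R$. By~(a) its support is
  $\{2\}\cup R$ if $\{1,k\}$ is full, and $\{1\}\cup R$ if not. Thus
  $U_{kl}$ is $\{2\}$ or $\{1\}$, according to whether $\{1,k\}$ is
  full or not. Symmetrically, it is $\{1\}$ or $\{2\}$, according to
  whether $\{2,k\}$ is full or not. Since $U_{kl}=U_{lk}$, these
  alternatives do not depend on $k$. Exchanging $1$ and $2$ if
  necessary, we may assume that all $U_{kl}$ equal $\{1\}$. Then every
  pair containing $2$ is full, and $2\notin\supp a_{ij}$ for all
  $i,j\neq2$.

  (d)~Let $f\colon[n]\to[g]$. If $f$ is not injective on
  $[n]\setminus\{2\}$, then $f\cdot a$ does not depend on $f(2)$,
  by~(c). Otherwise $n=g+1$, and $f$ merges exactly one pair, which
  contains $2$ and hence is full. Then $f\cdot a$ is a $g$-ary
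  operation. There is at most one of these, so again $f\cdot a$ does
  not depend on $f(2)$. This contradicts $2\in\supp a$.
\end{proof}

When there are no binary operations, the core may be too large for our
purpose, and we need a fact about permutation groups. We use the
theorem of Jordan that a primitive group of degree $y$ containing a
cycle of prime length at most $y-3$ contains $A_y$, and we repeat an
argument of Bochert; for both see~\cite[Section~3.3]{dm96}.

\begin{lemma}\label{L:group}
  Let $Y$ be a disjoint union of nonempty finite sets $Y_i$ of sizes
  $y_i$, and let $\Gamma$ be a subgroup of $W=\prod_i\Sym(Y_i)$.
  Suppose that every element of $\Gamma$ has a cycle of odd length
  (possibly $1$). Then $I=[W:\Gamma]$ is a sum of numbers
  $\binom{y_i}{j}$ with $j$ odd, repetitions allowed.
\end{lemma}

\begin{proof}
  We use induction on $|Y|$. All $y_i$ may be assumed even, since
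  otherwise $1$ is an admissible summand.

  (a)~Suppose that $\Gamma$ contains a $3$-cycle. Join two points if
  they are moved by a common $3$-cycle of $\Gamma$. Every nontrivial
  connected component $B$ of this graph satisfies
  $\Alt(B)\leq\Gamma$. Let $B_1,\dots,B_m$ be one $\Gamma$-orbit of
  such components, of size $n\geq3$ each. Their union $Z$ lies in one
  class, say $Y_1$.

  If $n$ is even, let $Y'=Y\setminus Z$. Both cosets of $\Alt(B_i)$ in
  $\Sym(B_i)$ contain permutations with even cycles only. So every
  $\gamma\in\Gamma$ can be multiplied by an element of
  $\prod_i\Alt(B_i)$ to make all its cycles in $Z$ even: adjust the
  return map once for each cycle of $\gamma$ on
  $\{B_1,\dots,B_m\}$. Hence $\gamma$ has an odd cycle in $Y'$. If $n$
  is odd, let $Y'$ consist of $Y\setminus Z$ and a new class
  $\{B_1,\dots,B_m\}$. An odd cycle in $Z$ induces an odd cycle on the
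  new class.

  In both cases the induction hypothesis applies to the group
  $\Gamma'\leq W'$ induced on $Y'$. Let $M$ be the number of
  $mn$-element subsets of $Y_1$ in the first case, and the number of
  families of $m$ disjoint $n$-element subsets of $Y_1$ in the
  second. Then $I$ is a multiple of $M\cdot[W':\Gamma']$. Now
  $M\binom{y_1-mn}{j}$ is a multiple of $\binom{y_1}{j}$, being the
  size of a $\Sym(Y_1)$-set with an equivariant map to the $j$-element
  subsets of $Y_1$. For the same reason, in the second case
  $M\binom mj$ is a multiple of $\binom{y_1}{nj}$, and $nj$ is odd if
  $j$ is. The claim follows.

  (b)~Suppose that $\Gamma$ contains no $3$-cycle. Let $2^e$ be the
  largest power of $2$ dividing all $y_i$, and number the classes so
  that $y=y_1$ is not divisible by $2^{e+1}$. An element of $W$ all of
  whose cycles have length $2^e$ generates a group acting freely on
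  $W/\Gamma$. Thus $2^e$ divides $I$. Moreover, $I$ is a multiple of
  the index of $\Delta=\Gamma\cap\Sym(Y_1)$ in $\Sym(Y_1)$.

  That index is at least $(y/2)!$. To see this, let $B\subseteq Y_1$ be
  a smallest set whose pointwise stabilizer in $\Delta$ is
  trivial. If $|B|>y/2$, then some $\gamma\neq1$ in $\Delta$ moves only
  points of $B$; let $x$ be one of them. Some $\delta\neq1$ in $\Delta$
  fixes $B\setminus\{x\}$ pointwise, and it must move $x$. So $x$ is
  the only point moved by both, and their commutator is a $3$-cycle.
  This is impossible. Hence $|B|\leq y/2$ and
  $|\Delta|\leq y!/(y/2)!$.

  Write $y=2^eq_1\cdots q_r$, where the $q_i$ are powers of distinct
  odd primes. The number
  $\binom y{q_i}=\frac y{q_i}\binom{y-1}{q_i-1}$ is divisible by
  $y/q_i$, and it is coprime to $q_i$ by Lucas' theorem. Therefore
  $I\equiv\sum_im_i\binom y{q_i}\pmod y$ for some $0\leq m_i<q_i$.
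  Since $y=\binom y1$, we are done provided that
  \begin{equation}\label{eq:frob}
    (y/2)!\;\geq\;\sum_i(q_i-1)\binom y{q_i}.
  \end{equation}
  The right-hand side is at most $(y/2)\,2^{y-1}$, which
  gives~\eqref{eq:frob} for $y\geq22$. It is $0$ for powers of $2$,
  $440$ for $y=12$, and $62016$ for $y=20$, so~\eqref{eq:frob} holds in
  these cases too. There remain $y=6,10,14,18$.

  For $y=6$ and $y=18$ note that $\Delta$ contains no Sylow
  $3$-subgroup of $\Sym(Y_1)$, whence $6$ divides $I$. This settles
  $y=6$. It also settles $y=18$, because
  $\binom{18}3=816\equiv6\pmod{18}$ and $I\geq9!>2\cdot816$.

  Let $y=2q$ with $q\in\{5,7\}$. If $q$ divides $I$, then so does
  $y$. Otherwise $\Delta$ contains two $q$-cycles on complementary sets
  $P$ and $Q$. The only nontrivial partition into blocks that both can
  preserve is $\{P,Q\}$. By Jordan's theorem $\Delta$ is not primitive,
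  so it preserves this partition. The group $\Delta\cap\Sym(P)$
  contains no transposition, since together with the $q$-cycle that
  would generate $\Sym(P)$. Its index in $\Sym(P)$ is therefore even,
  and then so is the index of
  $\Delta_0=\Delta\cap(\Sym(P)\times\Sym(Q))$ in
  $\Sym(P)\times\Sym(Q)$. As $[\Delta:\Delta_0]\leq2$, we conclude that
  $\binom{2q}q$ divides $I$.
\end{proof}

\begin{proposition}\label{P:plan}
  The profile of $G$ has a plan. Unless $p_2=0$ and $p_3,p_4>0$, the
  plan can be chosen so that all cores have their sizes in $C$ and, for
  $k\notin C$ and every $j$-element set $J\subseteq[k]$, exactly
  $c_{kj}$ operations of arity $k$ have core $J$.
\end{proposition}

\begin{proof}
  By the choice of $g$ we have $p_i>0$ for $3\leq i<g$. Suppose that
  some core has size $n\geq g$. By Lemma~\ref{L:gap}, $n$ is odd and
  $\bar G$ has parity operations of all odd arities $i\leq n$. By
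  Remark~\ref{R:core}, $p_i>0$ for these $i$, so that $n<o$. For odd
  $i$ with $3\leq i<g$, the functor $G$ itself has an $i$-ary parity
  operation, and therefore $p_i\geq2$ by the minimality of $g$.

  If $p_2>0$, put $u=g-1$. Let $v$ be the largest size of a core if
  this is at least $g$, and let $v=1$ otherwise. If $p_2=0$, put $u=1$
  and $v=o-2$. In both cases we have just seen that $p_k\geq b_k$ for
  all $k$. Furthermore, every core has its size in $C$, except possibly
  when $p_2=0$ and the size is an even number $n<g$. In the exceptional
  case $n\geq4$, since $\bar G$ has no binary operations, and so
  $p_3,p_4>0$.

  Let $k\notin C$. For $j\in C$, the $k$-ary operations with cores of
  size $j$ are distributed evenly among the $j$-element subsets of
  $[k]$, because $J(-)$ is $S_k$-equivariant. If the exceptional case
  does not occur, this gives the required numbers $c_{kj}$.

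  Finally, let $p_2=0$ and let $a\in E_k$ have a core $J$ of even size
  $n<g$. Let $\Gamma$ be the group induced on $J$ by the symmetry group
  of $a$. It fixes $\bar a\in\bar GJ$. If some $\gamma\in\Gamma$ had
  even cycles only, there would be a map $f\colon J\to[2]$ with
  $f\gamma=(1\,2)f$. Then $f\cdot\bar a$ would be invariant under
  $(1\,2)$, and thus a constant or a binary operation, which is
  impossible. So Lemma~\ref{L:group} applies to
  $\Gamma\leq\Sym(J)$. The size of the orbit of $a$ is a multiple of
  $\binom kn[\Sym(J):\Gamma]$, and hence a sum of numbers
  \[
    \binom kn\binom nj=\binom kj\binom{k-j}{n-j}
    \qquad\text{with $j<n$ odd.}
  \]
  All these $j$ lie in $C$. Summing over the orbits we obtain a plan.
\end{proof}

\section{Functors without Constants}

The empty functor is clearly DVO. It remains to treat the nonempty
functors without constants. We use the notation of
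Definition~\ref{D:plan} and Construction~\ref{C:plan}.

\begin{lemma}\label{L:unique}
  Suppose that a profile $p$ has exactly one plan, and that $v\neq3$.
  \begin{enumerate}[(1)]
  \item Either $v=1$ and $u\neq3$, or else $v\geq5$, $v-1\notin C$, and
    $u$ is $1$ or even.
  \item If $v\geq5$ and $u$ is even, then $p_{u+1}=1$.
  \item If $k\in\{2,3\}$ and $k\notin C$, then $p_k=0$.
  \item If $c_{kj}>0$, then $k-j\geq2$. If $c_{k1}>0$, then
    $k-1\notin C$.
  \item If $p_2=0<p_3$, then $p_4=0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Every pair $(u',v')$ with $C'\supseteq C$ and $p_k\geq b'_k$ for all
  $k$ is part of a plan: keep the numbers $c_{kj}$ for $k\notin C'$. So
  no such pair other than $(u,v)$ exists.

  (1)~If $(u,v)=(3,1)$, then $(2,3)$ is such a pair. Let $v\geq5$. If
  $v-1\in C$, take $(\max(u,v),1)$. If $v-1\notin C$ and $u\geq3$ is
  odd, take $(u-1,v)$.

  (2)~If $p_{u+1}\geq2$, take $(u+1,v)$.

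  (3)~If $p_k>0$, take $(2,v)$ for $k=2$ and $(u,3)$ for $k=3$.

  (4)~By~(3) we have $k\geq4$. If $k-1\in C$, then
  $\binom k1=\binom k{k-1}$ allows us to move a unit between $c_{k1}$
  and $c_{k,k-1}$. Hence both are $0$.

  (5)~Here $u=1$, and $3\in C$ by~(3). So $4\notin C$, and
  $c_{41}=c_{43}=0$ by~(4).
\end{proof}

\begin{theorem}\label{T:main}
  A nonempty finitary set functor $F$ without constants is DVO iff
  \begin{enumerate}[\rm(D1)]
  \item $F$ is locally finite, $p_k=0$ for some odd $k$, and $p$ has
    exactly one plan,
  \end{enumerate}
  and this plan satisfies the following conditions:
  \begin{enumerate}[\rm(D1)]
    \setcounter{enumi}{1}
  \item $v\neq3$, $p_3=b_3$, and $c_{kj}\leq1$ for all $k,j$;
  \item if $b_j=2$, then $p_j=2$ and $c_{kj}=0$ for all $k$;
  \item if $b_j=1$ and $p_j\geq2$, then either $j=1$ and $d_1\leq1$, or
    $j\geq2$, $p_j=2$ and $d_j=1$;
  \item if $c_{kj}=1$, then $c_{k-1,j}=0$ and, for $j\geq2$, also
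    $c_{k-1,j^-}=0$.
  \end{enumerate}
  In that case $F\cong F_T$, where $T$ is the forest of the plan.
\end{theorem}

\begin{proof}
  (a)~Necessity. Let $F$ be DVO. It is locally finite by
  Lemma~\ref{L:reduce}(3). If $p_k>0$ for all odd $k$, then
  $p'_k=p_k+(-1)^k$ is a sequence of natural numbers with $p'_0=1$. By
  Lemma~\ref{L:reduce}(2), the functor $W_{p',\emptyset}$ then has the
  same cardinalities as $F$, although it has a constant. So some odd
  arity is missing, and $p$ has a plan by Proposition~\ref{P:plan}. The
  plan is unique, since distinct plans yield non-isomorphic
  functors. This proves (D1). Let $T$ be the forest of the plan. For
  each failure of (D2)--(D5) we construct a functor with profile $p$
  that is not isomorphic to $F_T$.

  \emph{Condition (D2).} If $v=3$, then the parity vertex of the trunk
  has only pendants as children. If $v\neq3$ and $p_3>b_3$, then $T$
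  has a spare vertex of level $3$, by Lemma~\ref{L:unique}(3). In
  either case give the symmetric operation $m$ of that vertex the
  majority boundary $m(x,x,y)=e(x)$, where $e$ is a unary operation.
  Reattach its pendants so that their proper minors are again those of
  $m$. Now $m$ is symmetric but neither a union nor a parity operation,
  and $F_T$ has no such operation.

  If $v\neq3$ and $c_{kj}\geq2$, then $k\geq3$ by
  Lemma~\ref{L:unique}(4). Replace two pendants of type $(k,j)$ by a
  single orbit with the same boundary and with symmetry group
  $(S_j\times S_{k-j})\cap A_k$. This decreases the number of orbits in
  $E_k$.

  \emph{Condition (D3).} Let $b_j=2$. If $p_j\geq3$, replace a spare
  union vertex of level $j$ by a parity vertex. If $c_{kj}>0$, move a
  pendant from $t_j$ to the parity vertex of level $j$. The new forest
  is not isomorphic to $T$, and Remark~\ref{R:forest} applies.

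  \emph{Condition (D4).} Let $b_j=1$ and $p_j\geq2$. If $d_j\geq2$,
  move one child of $t_j$, with its descendants, to a spare vertex of
  level $j$. Then two vertices of level $j$ have children, as opposed
  to one in $T$. If $j\geq2$, and $p_j\geq3$ or $d_j=0$, then level $j$
  contains two childless vertices with the same boundary. Replace them
  by one orbit with symmetry group $A_j$, which decreases the number of
  orbits in $E_j$.

  \emph{Condition (D5).} Let $t$ and $t'$ be pendants of types $(k,j)$
  and $(k-1,j')$, where $j'\in\{j,j^-\}$. By (D3), which we have
  already established, $t_{j'}$ is $t_j$ or its parent. Put
  $s=(t_j,[j])\in F_T[k]$. Call a map $f\colon[k]\to X$ \emph{special}
  if it merges exactly one pair of points, and this pair has one point
  in $[j]$ (if $j'=j$) or both points in $[j]$ (if $j'=j^-$). For
  special $f$ we have $f\cdot s=(t_{j'},A_f)$ with
  $A_f\subset\im f$. For non-injective $f$ define
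  \[
    \beta_f=\begin{cases}
      (t',A_f,\im f)&\text{if $f$ is special,}\\
      f\cdot s&\text{otherwise.}
    \end{cases}
  \]
  This family is invariant under $S_j\times S_{k-j}$. It also satisfies
  $\beta_{hf}=h\cdot\beta_f$. Indeed, $hf$ is special iff $f$ is
  special and $h$ is injective on $\im f$; and if $f$ is special but
  $hf$ is not, then $h\cdot\beta_f=h\cdot(t_{j'},A_f)=hf\cdot s$. Give
  $t$ the boundary $\beta$. The new functor has a non-symmetric proper
  minor, whereas $F_T$ has none.

  \medskip
  (b)~Sufficiency. Assume (D1)--(D5), and let $G$ have the same
  cardinalities as $F$. We prove that $G\cong F_T$. By
  Lemma~\ref{L:reduce}(2), $G$ is finitary with profile $p_k+(-1)^kd$.
  Arity $0$ gives $d\geq0$, and a missing odd arity gives $d\leq0$. So
  $G$ has profile $p$ and satisfies Assumption~\ref{A:gap}.

  Call an element of $G$ \emph{central} if its arity lies in $C$, and
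  \emph{outer} otherwise. By Lemma~\ref{L:unique}(5), the second part
  of Proposition~\ref{P:plan} applies, and it describes our unique
  plan. Thus the outer operations form exactly one orbit for each pair
  $(k,j)$ with $c_{kj}=1$, which we call their \emph{type}. An
  operation $a$ of this type is the only $k$-ary one with core
  $J=J(a)$. Its symmetry group is therefore $\Sym(J)\times\Sym(K)$,
  where $K=\supp a\setminus J$. We have $|K|\geq2$ by
  Lemma~\ref{L:unique}(4).

  For $k\in C$ with $k\geq2$ we have $p_k\leq2$, by (D3) and (D4). So
  central $k$-ary operations are invariant under $A_k$. It follows that
  the core of a central element is its support: use the transitivity of
  $A_k$ for $k\geq3$, and Remark~\ref{R:core}(2) for $k\leq2$.

  \medskip
  (b1)~\emph{Every central operation $a$ of arity $k\geq4$ has a union
    boundary or a parity boundary.} We use induction on $k$. The
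  element $b=a_{12}$ is invariant under all permutations of
  $\{3,\dots,k\}$, since an odd one may be combined with
  $(1\,2)$. Invariance of $a$ under $(1\,3)(2\,4)$ gives
  \begin{equation}\label{eq:swap}
    a(x,x,y,y,z_5,\dots,z_k)=a(y,y,x,x,z_5,\dots,z_k).
  \end{equation}
  This excludes $\supp b=\{12\}$, as there are no constants. Two cases
  remain.

  Suppose that $b$ has arity $k-1$. If $b$ were outer, its symmetries
  would force its type to be $(k-1,1)$. This contradicts
  Lemma~\ref{L:unique}(4), because $k-2\in C$. So $b$ is central. Being
  invariant under $A_{k-1}$ and under a transposition, it is
  symmetric. Equation~\eqref{eq:swap} reads
  $b(x,y,y,z_5,\dots)=b(y,x,x,z_5,\dots)$. For $k=4$ this says that $b$
  is a union operation. For $k>4$, $b$ is a union or parity operation
  by induction, and comparing supports rules out the latter.

  Suppose that $\supp b=\{3,\dots,k\}$. Then $b$ is symmetric and
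  central, and~\eqref{eq:swap} reads
  $b(y,y,z_5,\dots)=b(x,x,z_5,\dots)$. For $k=4$ this would yield a
  constant. For $k=5$ it says that $b$ is a parity operation. For
  $k>5$, $b$ is a union or parity operation by induction, and comparing
  supports rules out the former.

  In both cases $a$ has the corresponding boundary over $b$, because
  $A_k$ is transitive on pairs and every proper minor is an image of a
  first minor.

  \medskip
  (b2)~\emph{Every outer operation $a$ of type $(k,j)$ determines a
    symmetric operation of arity $j$.} With $J$ and $K$ as above, let
  $r\colon[k]\to[k]$ fix $J$ pointwise and send all of $K$ to one point
  of $K$. Put $s=r\cdot a$. Then $\bar s=\bar a$, so $s$ has core $J$,
  and its support has at most one further point. Hence $s$ is not
  outer. Thus it is central with support $J$, and it is invariant under
  $\Sym(J)$. We record that
  \begin{equation}\label{eq:collapse}
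    f\cdot a=f\cdot s\qquad\text{whenever $f$ is constant on $K$.}
  \end{equation}

  \medskip
  (b3)~\emph{For $k\in C$ with $k\geq2$, the functor $G$ has as many
    union and as many parity operations of arity $k$ as $T$ has union
    and parity vertices of level $k$.} We first determine the
  boundaries, using (b1), Remark~\ref{R:up} and
  Lemma~\ref{L:unique}(1). Every binary operation has a union
  boundary. So does every central operation of even arity $k\geq4$,
  since parity operations have odd arity. In particular, if $u\geq4$ is
  even, then union operations exist in all arities less than $u$.

  Let $v=1$ and $u\geq4$. Then $p_3=1$, and since $4\in C$, the only
  ternary operation is a union operation. Hence there are no parity
  operations of arity at least $3$, and all central operations of arity
  at least $2$ have union boundaries. For $v=1$ and $u\leq2$ there is
  nothing to add.

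  Let $v\geq5$. If $k\in C$ is odd, $k\geq5$ and $k-1\notin C$, then
  all $k$-ary operations have parity boundaries, because outer
  operations are not symmetric. This applies to $k=v$, so parity
  operations exist in all odd arities up to $v-2$. For odd $k$ with
  $3\leq k<u$ we have $p_k=2$ by (D3), and so there is one operation of
  each kind. The only odd arity $k\geq3$ in $C$ not yet covered is
  $k=3$ if $u=1$, and $k=u+1$ if $u$ is even. There $k\leq v-2$, and
  $p_k=1$ by (D2) or Lemma~\ref{L:unique}(2). So the only $k$-ary
  operation is a parity operation.

  It remains to see that all central operations are symmetric. This is
  clear if $p_k=1$, and we have shown it for $b_k=2$. Otherwise
  $p_k=2$, and $t_k$ has a child by (D4). If the child is a pendant,
  then (b2) provides a symmetric $k$-ary operation. If it is not, then
  by the above some operation of $G$ has a union or parity boundary
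  over a $k$-ary operation, and the latter is symmetric. Thus $S_k$
  fixes one of the two elements of $E_k$, and hence both.

  In particular, the central elements form a subfunctor of $G$.

  \medskip
  (b4)~\emph{With the notation of (b2), $f\cdot a=f\cdot s$ for all
    non-injective $f$.} It suffices to consider a quotient map $f$
  merging exactly one pair. Put $b=f\cdot a$.

  Suppose first that $b$ is central. Then
  $\supp b=J(b)\subseteq f[J]$. The sets $f[J]$ and $f[K]$ share at
  most one point, so there is a retraction $h$ of $\im f$ onto $f[J]$
  such that $hf$ is constant on $K$. By~\eqref{eq:collapse},
  \[
    b=h\cdot b=hf\cdot a=hf\cdot s=f\cdot s .
  \]
  We complete the argument by showing that $b$ cannot be outer.

  Let $f$ merge $x\in J$ with $y\in K$. The core of $b$ is $f[J]$, and
  $b$ is invariant under $\Sym(K\setminus\{y\})$. If $b$ were outer, it
  would thus have type $(k-1,j)$, contrary to (D5). So $b$ is central,
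  and consequently
  \begin{equation}\label{eq:mixed}
    \text{$h\cdot a$ is central whenever $h$ merges a point of $J$ with
      a point of $K$.}
  \end{equation}

  Now let $f$ merge two points of $K$, or two points of $J$, into the
  point $z$, and suppose that $b$ is outer. If $z\notin\supp b$, merge
  $z$ with a point of $J$, or of $K$, respectively. This is injective
  on $\supp b$ and so yields an outer element, contrary
  to~\eqref{eq:mixed}. Hence $z\in\supp b$.

  If the merged points lie in $K$, then $J(b)=J$. The support of $b$
  has at least two points outside the core, so it contains an unmerged
  point of $K$, and by symmetry all of them. Thus $b$ has type
  $(k-1,j)$, contrary to (D5).

  If the merged points lie in $J$, then $J(b)=\supp(f\cdot s)$. We have
  $b_j=1$ by (D3). By (b3), $s$ is therefore a union operation if
  $j\leq u$, and a parity operation otherwise. So $J(b)$ has size $j^-$
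  and contains all unmerged points of $J$. As before, $\supp b$ meets
  $K$ and hence contains it. Thus $b$ has type $(k-1,j^-)$, again
  contrary to (D5).

  \medskip
  (b5)~By (b3) and (b4) we have $G\cong F_{T'}$ for a forest $T'$ with
  the same number of vertices as $T$ of every level and kind, and the
  same number of pendants of every type. Group the vertices other than
  pendants into \emph{classes} by level and kind. The level and kind of
  a vertex determine the class of its parent. For a pendant the type
  does so, because (D3) permits only one class on the parent's
  level. By (D3) and (D4), a class with more than one member has at
  most one child altogether. Hence in both forests every class has at
  most one member with children. Choose a bijection $T'\to T$ that
  preserves classes and types and matches these members. It preserves
  parents, and therefore $G\cong F_T$.
\end{proof}

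\begin{corollary}\label{C:all}
  The DVO set functors are precisely the empty functor and the functors
  described in Theorems~\ref{T:const} and~\ref{T:main}.
\end{corollary}

Indeed, by Theorem~\ref{T:bkt} there are no others. An abstract minion
is a functor from nonempty finite sets to sets, and these correspond to
the finitary set functors with $F\emptyset=\emptyset$. Thus the two
theorems also list the locally finite minions that are determined up to
isomorphism by their growth sequences.

\begin{examples}
  We list profiles as $(p_1,p_2,\dots)$, with $p_0=0$ and omitted terms
  equal to $0$.
  \begin{enumerate}[(1)]
  \item The functor of nonempty subsets with at most $n$ elements is
    DVO iff $n\neq3$. Indeed, $p_k=1$ forces $k\in C$, and for $n\neq3$
    this leaves only the plan with $(u,v)=(n,1)$. Likewise, for odd
    $n$, the functor of subsets of odd size at most $n$, on which $f$
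    acts by $A\mapsto\odd(f|_A)$, is DVO iff $n\neq3$. Without a bound
    on the size, neither functor is DVO, as no odd arity is missing.
  \item Both chains can occur together. The profile $(1,1,2,1,1,0,1)$
    has a unique plan, with $(u,v)=(4,7)$. It determines a DVO functor:
    the nonempty subsets with at most $4$ elements and the odd subsets
    with at most $7$ elements, glued along the singletons.
  \item Let $p_1=p_2=1$ and $p_k=\binom k2$ for a single $k\geq3$. For
    even $k$, the number $\binom k2$ is not a multiple of $k$, and the
    only plan has $(u,v)=(2,1)$ and $c_{k2}=1$. The functor is then
    DVO. For odd $k$ there is a second plan, with $c_{k1}=(k-1)/2$.
  \item For $S\subseteq\{4,5,\dots\}$ let $p_1=1$ and $p_k=k$ for
    $k\in S$. The plan is unique, and by (D5) the functor is DVO iff
    $S$ contains no two consecutive numbers. This gives continuum many
    DVO functors without constants. Arities at distance $2$ are allowed
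    here, in contrast to (C2).
  \item The property of being DVO is not inherited by truncations. The
    profile $(1,2,0,6)$ has a unique plan, with $(u,v)=(2,1)$ and
    $c_{42}=1$, and it determines a DVO functor. Its elements of arity
    at most $2$ have the profile $(1,2)$, which is also the profile of
    $X\times X$.
  \item A polynomial functor is DVO iff it has the form $W\times X+Y$
    with $W$ finite and $|Y|\leq1$. Indeed, a symbol of arity at least
    $2$ yields a non-symmetric binary operation, and no DVO functor has
    one, by (C1) and Lemma~\ref{L:unique}(4). The rest follows from
    (C1), (C3) and (D1).
  \end{enumerate}
\end{examples}

\section{Conclusions and Open Problems}

We have described all set functors that are determined by the
cardinalities of their values. Those with a constant are the functors
$W_{p,Z}$ subject to (C1)--(C3), and the nonempty ones without
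constants are the functors $F_T$ subject to (D1)--(D5). For a finite
profile there are only finitely many candidates for a plan, so the
property is decidable. Condition (D1) asks whether certain numbers are
sums of prescribed binomial coefficients in exactly one way, and we
have not determined its complexity.

Dougherty~\cite{d92} also characterized the cardinality sequences of
contravariant functors on finite sets; see Par\'e~\cite{p99} for an
approach through Stirling numbers. We do not know which of those
sequences have a unique realization.

Finally, the same question can be asked for finitary monads on $\Set$:
which of them are determined, among monads, by the sizes of their free
algebras? The modifications used in our necessity proofs need not
respect substitution, so the answer does not follow from the present
classification.

\begin{thebibliography}{99}

\bibitem{am17}
J.~Ad\'amek and S.~Milius.
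On corecursive algebras for functors preserving coproducts.
In \emph{Proc.\ CALCO 2017}, LIPIcs 72, 3:1--3:15, 2017.

\bibitem{b03}
A.~Barkhudaryan.
Endofunctors of Set determined by their object map.
\emph{Appl.\ Categ.\ Structures}, 11:507--520, 2003.

\bibitem{bet03}
A.~Barkhudaryan, R.~El Bashir and V.~Trnkov\'a.
Endofunctors of Set and cardinalities.
\emph{Cah.\ Topol.\ G\'eom.\ Diff\'er.\ Cat\'eg.}, 44(3):217--239, 2003.

\bibitem{bkt06}
A.~Barkhudaryan, V.~Koubek and V.~Trnkov\'a.
Structural properties of endofunctors.
\emph{Cah.\ Topol.\ G\'eom.\ Diff\'er.\ Cat\'eg.}, 47(4):242--260, 2006.

\bibitem{barto07}
L.~Barto.
Set functors determined by values on objects.
Talk at OAL, Nashville, 2007.

\bibitem{bk94}
J.~Berman and A.~Kisielewicz.
On the number of operations in a clone.
\emph{Proc.\ Amer.\ Math.\ Soc.}, 122:359--369, 1994.

\bibitem{chl06}
D.~Cancila, F.~Honsell and M.~Lenisa.
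Functors determined by values on objects.
\emph{Electron.\ Notes Theor.\ Comput.\ Sci.}, 158:151--169, 2006.

\bibitem{cl09}
M.~Couceiro and E.~Lehtonen.
Generalizations of \'Swierczkowski's lemma and the arity gap of finite
functions.
\emph{Discrete Math.}, 309:5905--5912, 2009.

\bibitem{dm96}
J.~D.~Dixon and B.~Mortimer.
\emph{Permutation Groups}.
Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{d92}
R.~Dougherty.
Functors on the category of finite sets.
\emph{Trans.\ Amer.\ Math.\ Soc.}, 330:859--886, 1992.

\bibitem{j25}
L.~Juhrich.
On abstract and concrete minions.
arXiv:2503.13692, 2025.

\bibitem{k71}
V.~Koubek.
Set functors.
\emph{Comment.\ Math.\ Univ.\ Carolin.}, 12:175--195, 1971.

\bibitem{p99}
R.~Par\'e.
Contravariant functors on finite sets and Stirling numbers.
\emph{Theory Appl.\ Categ.}, 6:65--76, 1999.

\bibitem{t69}
V.~Trnkov\'a.
Some properties of set functors.
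\emph{Comment.\ Math.\ Univ.\ Carolin.}, 10:323--352, 1969.

\bibitem{w96}
R.~Willard.
Essential arities of term operations in finite algebras.
\emph{Discrete Math.}, 149:239--259, 1996.

\end{thebibliography}

\end{document}
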